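\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varpi}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\wt}{\widetilde{w}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
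\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Centralizers in Newton strata]{Centralizers in Newton strata of
adjoint quotients: arbitrary reductive groups and arbitrary residue
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a complete discretely valued
field with algebraically closed residue field. We determine the centralizers
of generic elements of every Newton stratum in the adjoint quotient of $G$.
For split groups over $\bC((\eps))$, Boyarchenko and Sabitova showed that the
answer is a single torus. We find exactly when this remains true, and in all
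other cases we describe the family of wildly ramified tori that takes its
place. We also list all the tori, generic or not, that occur in a given
stratum, and give a formula for the codimension of the locus where each one
occurs. In residue characteristic zero this codimension is expressed through
minimal lengths in conjugacy classes of affine Weyl groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be a complete discretely valued field with algebraically closed
residue field of characteristic $p\geq0$. The centralizer of a regular
semisimple element of $GL_n(F)$ is the group of units of $F[x]/(P)$, where $P$
is the characteristic polynomial. Suppose that $P$ is generic among the
polynomials with a given Newton polygon. Then the degrees of its irreducible
factors are the horizontal distances between consecutive lattice points on the
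polygon. When $p=0$ this determines the centralizer, because $F$ has only one
extension of each degree. When $p$ divides one of the degrees, there are
infinitely many extensions to choose from, and one has to find out which of
them are generic.

Kottwitz \cite{K} introduced Newton strata in the adjoint quotient of a split
reductive group with simply connected derived group, over any $F$ as above.
For $F=\bC((\eps))$, Boyarchenko and Sabitova \cite{BS} answered a question of
his by proving that the generic centralizer on the stratum with Newton point
$\nu$ is the twist of the split torus by an explicit Weyl group element
$w(\nu)$. Our main result, Theorem \ref{t:generic}, solves the same problem for
every $F$ and every connected reductive group over $F$, possibly wildly
ramified. To a stratum we attach a Levi subgroup $L$ whose adjoint group is
$\prod_j\Res_{K_j/F}PGL_{m_j}$. The generic centralizers turn out to be the
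maximal tori of $L$ defined by the trinomials $x^{m_j}+\eps_jx+\eps_j$, where
$\eps_j$ runs over the uniformizers of $K_j$. They depend on one parameter for
each $m_j$ divisible by $p$. Thus there is a single generic centralizer if and
only if $p$ divides no $m_j$. Notation is fixed in Section \ref{s:notation},
the theorem is stated in Section \ref{s:main}, and the main steps of the proof
are in Sections \ref{s:lemmas} and \ref{s:descent}. We do not use the results
of \cite{BS}, but we keep their idea of recognizing generic elements by the
valuation of the discriminant.

Our second result, Theorem \ref{t:all}, covers all regular semisimple elements.
It lists the tori that occur in a stratum, cuts the regular part of the stratum
into irreducible pieces indexed by connected components of tori, and gives the
codimension of each piece. The codimension is computed in Section
\ref{s:codim} from a Jacobian. This is the method of Goresky, Kottwitz and
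MacPherson \cite{GKM}, who treated root valuation strata in split Lie algebras
when the order of the Weyl group is invertible. It also underlies Serre's mass
formula \cite{Se2}, which concerns the stratum of Eisenstein polynomials. We
handle wild ramification with a theorem of Chai, Yu and de Shalit \cite{CY}.
Artin conductors enter in a similar way in Chi's dimension formula for Witt
vector affine Springer fibers \cite{Chi}.

The codimension formula contains a minimal discriminant valuation. In Section
\ref{s:length} we evaluate it for $p=0$: the pieces are then indexed by
conjugacy classes in a coset of the affine Weyl group, and the valuation is
given by the minimal length in the class (Theorem \ref{t:length}). The closest
earlier work concerns finite Weyl groups. He and Nie \cite{HN1} construct
minimal length elements from eigenspaces, and Duan \cite{Du} relates lengths of
braids built in this way to affine Springer fibers in Lie algebras; elements of
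minimal discriminant valuation are called shallow in \cite{Y}. Our proof rests
on the Sturm--Hurwitz theorem on zeros of periodic functions. We do not give a
general closed formula for this valuation when $p>0$, and we do not study
closure relations between the pieces.

\section{Background and notation}\label{s:notation}

\subsection{The field and its tori}\label{ss:field}
Let $\cO$ be the valuation ring of $F$, $\eps$ a uniformizer and $k$ the
residue field. Let $F^s\subset\Fb$ be separable and algebraic closures,
$\Ga=\Gal(F^s/F)$, and $v$ the valuation on $\Fb$ with $v(\eps)=1$. A finite
extension $K/F$ is totally ramified, with normalized valuation $v_K=[K:F]v$. If
$E/K$ is finite separable, $\fd(E/K)$ is the $v_K$-valuation of its
discriminant, and
\[
\sw(E/K)=\fd(E/K)-[E:K]+1.
\]

We have $H^1(F,H)=1$ for every connected reductive $F$-group $H$
(\cite[Theorem 1.9]{St}, \cite[\S8.6]{BoS}), so all such groups are
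quasi-split. For a torus $T$ we also have $H^2(F,T)=0$ \cite[X, \S7]{Se1}. Let
$\Art(T)$ be the Artin conductor of $X^*(T)_\bQ$, and let $T(F)^0$ be the group
of $\cO$-points of the identity component of the N\'eron model. It is Zariski
dense in $T$. If $E/F$ is a finite Galois extension splitting $T$, the norm
$T(E)\to T(F)$ is onto, maps $X_*(T)\otimes\cO_E^\times$ onto $T(F)^0$, and
induces an isomorphism
\begin{equation}\label{e:kottwitz}
X_*(T)_\Ga\cong T(F)/T(F)^0
\end{equation}
(see \cite[\S7]{K2} and \cite{KP}).

\subsection{The group and its adjoint quotient}\label{ss:group}
Let $G$ be a connected reductive $F$-group. We assume that its derived group
$G_{sc}$ is simply connected; this is no restriction (\S\ref{ss:general}).
Write $\det:G\to D=G/G_{sc}$ for the projection. For a maximal torus $T$ and
$d\in D(F)$, put $T_{sc}=T\cap G_{sc}$ and $T_d=T\cap\det^{-1}(d)$. Maximal
tori are always defined over $F$, and are called conjugate if they are
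conjugate under $G(F)$.

Fix a Borel $F$-subgroup and a maximal torus $A$ in it. Let $R$ be the absolute
root system, $W$ its Weyl group and $Q^\vee=X_*(A_{sc})$ the coroot lattice.
Let $\al_i$ and $\vp_i\in X^*(A_{sc})$, $i\in I$, be the simple roots and the
fundamental weights, and let $2\rho$ be the sum of the positive roots. The
group $\Ga$ permutes $I$. Let $F_i$ be the fixed field of the stabilizer of
$i$, and $e_i=[F_i:F]$. The $\vp_i$ identify $A_{sc}(F)$ with
$\prod_{i\in I/\Ga}F_i^\times$. A $\Ga$-stable subset $J'\subset I$ defines a
standard Levi subgroup $L_{J'}$, whose derived group $(L_{J'})_{sc}$ is simply
connected.

Let $\bA=A/W$, and let $c:A\to\bA$ and $f:G\to\bA$ be the natural maps. A point
$c(a)$ is \emph{regular} if $\al(a)\ne1$ for all $\al\in R$; over such points
$c$ is \'etale. The fiber of $f$ over a regular $F$-point is a homogeneous
space whose geometric stabilizers are maximal tori. By the vanishing statements
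in \S\ref{ss:field}, $f$ therefore induces a bijection between the regular
semisimple conjugacy classes of $G(F)$ and the regular points of $\bA(F)$. By
the \emph{centralizer} of a regular point $f(\ga)$ we mean the torus $G_\ga$,
taken up to conjugacy.

\subsection{Topology and codimension}\label{ss:topology}
Let $\cX$ be a smooth $\cO$-scheme of finite type and relative dimension $l$,
with irreducible special fiber. Greenberg's construction makes
$\cX_n=\cX(\cO/\eps^n)$ an irreducible $k$-variety of dimension $nl$; see
\cite{CNS}. We give $\cX(\cO)$ the inverse limit of the Zariski topologies. It
is irreducible, and the sets $\{v(h)\leq b\}$, for $h$ a regular function on
$\cX_F$, are open. The \emph{codimension} of a subset of $\cX(\cO)$ is the
limit, as $n\to\infty$, of the codimension of the closure of its image in
$\cX_n$. A subset of positive codimension is nowhere dense.

\subsection{Newton strata}\label{ss:newton}
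For a torus $T$ and $t\in T(\Fb)$, define $\nu_t\in X_*(T)_\bQ$ by
$\pair{\la,\nu_t}=-v(\la(t))$. The \emph{Newton point} of $c(a)$ is the
dominant element of $W\nu_a$. For points of $\bA(F)$ it is $\Ga$-invariant.

Fix $d\in D(F)$ and a dominant $\nu$. Throughout the paper, $S$ denotes the set
of points of $(A_d/W)(F)$ with Newton point $\nu$, and we assume
$S\ne\emptyset$. The stratum $\bA(F)_\nu$ of \cite{K,BS} is the union of these
sets over all $d$. Fixing $d$ gives a finer statement about generic elements
(Remark \ref{r:total}).

Choose $a_0\in A_d(F)$ and write
\[
\nu-\nu_{a_0}=\sum_{i\in I}b_i\al_i^\vee,\qquad b_i\in\bQ.
\]
The functions
\[
c_i(a)=\vp_i(aa_0^{-1})\sum_{\la\in W\vp_i}(\la-\vp_i)(a),\qquad a\in A_d,
\]
are constant multiples of the usual orbit sums. (Here $\la-\vp_i$ lies in the
root lattice, so it is a character of $A$.) They are coordinates on $A_d/W$
over $F^s$, and $\Ga$ permutes them as it permutes $I$. Hence
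$(A_d/W)(F)=\prod_{i\in I/\Ga}F_i$. Put
$I_\nu=\{i\in I\mid\pair{\al_i,\nu}=0\}$. Kottwitz's description of the strata
\cite[Theorem 1.5.2]{K}, applied over a splitting field, reads
\begin{equation}\label{e:stratum}
S=\Bigl\{(c_i)\in\prod_{i\in I/\Ga}F_i\Bigm| v(c_i)\geq-b_i,
\text{ with equality if }i\notin I_\nu\Bigr\}.
\end{equation}
So $S$ is open in the $\cO$-lattice $\La$ defined by the inequalities
$v(c_i)\geq-b_i$. We view $\La$ as the set of $\cO$-points of an affine space
and use \S\ref{ss:topology}. In particular, $S$ is irreducible.

\subsection{The Levi subgroups $L$ and $M$}\label{ss:levi}
Changing $a_0$ changes each $b_i$, $i\in I/\Ga$, by an arbitrary element of
$e_i^{-1}\bZ$. So the $\Ga$-stable set
\[
J=\{i\in I\mid e_ib_i\notin\bZ\}
\]
depends only on $S$. \emph{From now on $a_0$ is chosen so that $b_i=0$ for
$i\notin J$.} By \eqref{e:stratum}, $J\subset I_\nu$. Put $L=L_J$ and
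$M=L_{I_\nu}$, with root systems $R_L\subset R_M$ and Weyl groups
$W_L\subset W_M$.

Let the $\De_j$ represent the $\Ga$-orbits of connected components of the
Dynkin diagram of $J$. Let $K_j$ be the fixed field of the stabilizer of
$\De_j$, and $m_j=|\De_j|+1$. We will see in Lemma \ref{l:roots} that
\begin{equation}\label{e:Lad}
L_{ad}\cong\prod_j\Res_{K_j/F}PGL_{m_j},\qquad |J/\Ga|=\sum_j(m_j-1).
\end{equation}
A tuple $\bE=(E_j)$ of separable field extensions $E_j/K_j$ of degree $m_j$
thus defines an elliptic maximal torus $T_\bE\subset L$, whose image in
$L_{ad}$ has $F$-points $\prod_jE_j^\times/K_j^\times$. Let $q_j$ be the
largest power of $p$ dividing $m_j$, with $q_j=1$ if $p=0$. We put
\begin{gather*}
\sw(\bE)=\sum_j\sw(E_j/K_j),\\
r_0=\sum_j[K_j:F]\,m_j(q_j-1),\qquad s=\#\{j\mid q_j>1\}.
\end{gather*}

\subsection{The functions $r$ and $\de$}\label{ss:functions}
For $c=c(a)$ put
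\[
r(c)=\#\{\al\in R\mid v(1-\al(a))>0\},\qquad
\de(c)=\sum_{\al\in R}\max\{0,v(1-\al(a))\}.
\]
Thus $c$ is regular exactly when $\de(c)<\infty$. The coefficients of the
polynomial $\prod_{\al\in R}(x+1-\al(a))$ are regular functions on $\bA$. If
$c$ has Newton point $\nu$, their least valuation is $-\pair{2\rho,\nu}$, the
lowest degree in which it is attained is $r(c)$, and the constant term has
valuation $\de(c)-\pair{2\rho,\nu}$. Hence the sets $\{r\leq n\}$ and
$\{\de\leq n\}$ are open in $S$.

\subsection{Arbitrary derived groups}\label{ss:general}
Let $G$ be any connected reductive $F$-group, and let $G_{sc}$ be the simply
connected cover of its derived group. The group $\widetilde G=G_{sc}\rtimes A$
has derived group $G_{sc}$, and the kernel of the multiplication map
$\widetilde G\to G$ is a central torus. This map is onto on $F$-points, matches
the conjugacy classes of maximal tori, and sends the centralizer of a regular
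semisimple element onto the connected centralizer of its image. As proposed in
\cite{K}, we take the Newton strata for $G$ to be those of such a central
extension. All results below then apply to $G$, with $G_\ga$ replaced by its
identity component.

\section{Statement of the main results}\label{s:main}

In this section we state our results on generic centralizers (Theorem
\ref{t:generic}) and on all centralizers (Theorem \ref{t:all}). We then reduce
the former to a more precise assertion (Proposition \ref{p:descent}).

\subsection{Generic centralizers}

\begin{thm}\label{t:generic}
\begin{enumerate}[$(a)$]
\item On $S$ we have $r\geq r_0$ and $\de\geq s$. The set
\[
X=\{c\in S\mid r(c)=r_0,\ \de(c)=s\}
\]
is open and dense in $S$.
\item The centralizers of the points of $X$ are exactly the tori $T_\bE$ with
\[
E_j=K_j[x]/(x^{m_j}+\eps_jx+\eps_j),
\]
where $\eps_j$ is a uniformizer of $K_j$. If $p\nmid m_j$, the extension
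$E_j/K_j$ does not depend on $\eps_j$. If $p\mid m_j$, it determines, and is
determined by, the class of $\eps_j$ modulo the square of the maximal ideal.
\item The set of points of $X$ whose centralizer is $F$-isomorphic to a given
torus is either empty or of codimension $s$. Consequently, the isomorphism
class of the centralizer is constant on some dense open subset of $S$ if and
only if $p$ divides none of the $m_j$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:total}
Let $G$ be split. Then $J$ depends only on $\nu$. By \S\ref{ss:functions}, the
conditions $r\leq r_0$ and $\de\leq s$ define an open subset of $\bA(F)_\nu$,
and by $(a)$ it is dense in every fiber of $\det$. So $(a)$, $(b)$ and the last
sentence of $(c)$ hold for $\bA(F)_\nu$ as well. If $s=0$, this open set is
$\{\de=0\}$, which is the set $X_\nu$ of \cite{BS}, and the centralizer is the
twist of $A$ by a Coxeter element of $W_L$. We compare it with $w(\nu)$ in
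Remark \ref{r:BS}. The simplest stratum with $s>0$ consists of the Eisenstein
polynomials of degree $p$.
\end{rem}

\subsection{All centralizers}\label{ss:all}
Let $T$ be a maximal torus. A \emph{component} of $T$ will mean an orbit $C$ of
$T_{sc}(F)^0$ on $T_d(F)$. The element $\nu_t$ is the same for all $t\in C$, so
$C$ has a well-defined Newton point. Let $S_C$ be the set of regular points of
$f(C)$, and let $\de(C)$ be the minimum of $\de$ on $S_C$. A regular semisimple
element with determinant $d$ lies in exactly one component of exactly one
maximal torus. Hence the set of regular points of $S$ is the disjoint union of
the sets $S_C$, where $(T,C)$ runs over the conjugacy classes of pairs with
Newton point $\nu$.

\begin{thm}\label{t:all}
\begin{enumerate}[$(a)$]
\item A maximal torus is the centralizer of a regular point of $S$ if and only
if it is conjugate to an elliptic maximal torus of a standard Levi subgroup
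$L'$ with $L\subset L'\subset M$.
\item If $(T,C)$ has Newton point $\nu$, then $S_C$ is irreducible and
\[
\codim S_C=\tfrac12\bigl(\de(C)+\Art(T)-\Art(A)-|J/\Ga|\bigr).
\]
\end{enumerate}
\end{thm}

Part $(a)$ is proved in \S\ref{ss:occur} and part $(b)$ in Section
\ref{s:codim}. Neither proof uses Theorem \ref{t:generic}.

\subsection{Reduction of Theorem \ref{t:generic} to Proposition \ref{p:descent}}
The next two statements are proved in \S\ref{ss:conclusion} and
\S\ref{ss:trinomial}, respectively.

\begin{prop}\label{p:descent}
We have $r\geq r_0$ on $S$. For every $\bE$ there is a regular point $c\in S$
with $r(c)=r_0$, $\de(c)=\sw(\bE)$ and centralizer $T_\bE$. Conversely, a
regular point $c\in S$ with $r(c)=r_0$ has centralizer $T_\bE$ for some $\bE$
with $\sw(\bE)=\de(c)$.
\end{prop}

\begin{lem}\label{l:trinomial}
Let $K/F$ be finite, with maximal ideal $\mathfrak p\subset\cO_K$, and let $E/K$
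be separable of degree $m\geq2$. If $p\nmid m$, then $E$ is the only extension
of degree $m$, and $\sw(E/K)=0$. If $p\mid m$, then $\sw(E/K)\geq1$, with
equality if and only if $E\cong K[x]/(x^m+\eps'x+\eps')$ for a uniformizer
$\eps'$ of $K$. In that case the possible $\eps'$ form one class modulo
$\mathfrak p^2$.
\end{lem}

\begin{proof}[Proof of Theorem $\ref{t:generic}$]
By Lemma \ref{l:trinomial}, $\sw(\bE)\geq s$, with equality exactly for the
tuples in $(b)$. By Proposition \ref{p:descent}, the open set $\{r=r_0\}$ is
nonempty, hence dense, and $\de\geq s$ on it. The open set $\{\de<s\}$ is
therefore empty. It follows that $X$ is open. The proposition and the lemma now
give $(b)$. In particular $X$ is nonempty, which proves $(a)$.

For any $\bE$, the virtual representation $X^*(T_\bE)_\bQ-X^*(A)_\bQ$ equals
$\sum_j(\operatorname{Ind}_{E_j}^F1-m_j\operatorname{Ind}_{K_j}^F1)$. By the
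conductor--discriminant formula its conductor is
$\sum_j\fd(E_j/K_j)=\sw(\bE)+|J/\Ga|$. Let $\bE$ be as in $(b)$ and let $C$ be
a component of $T_\bE$ such that $S_C$ meets $X$. Then $\de(C)=s$, and Theorem
\ref{t:all}$(b)$ shows that $S_C$ and its dense subset $S_C\cap X$ have
codimension $s$.

Only finitely many $\bE$ give a torus isomorphic to a given one, since each
$E_j$ embeds in the splitting field of $T_\bE$. By \eqref{e:kottwitz}, each
$T_\bE$ has finitely many components with Newton point $\nu$. So the set in
$(c)$ is a finite union of sets $S_C\cap X$ as above. This proves the first
assertion of $(c)$, and the second follows from it and from $(b)$.
\end{proof}

\section{Results about root systems and local fields}\label{s:lemmas}

Here we prove \eqref{e:Lad} and Lemma \ref{l:trinomial}, and compute the
contribution of the roots of $L$ to $r$ and $\de$.

\subsection{The structure of $L$}
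The following lemma parallels the classification of superbasic
$\sg$-conjugacy classes in \cite{GHKR,CKV}.

\begin{lem}\label{l:roots}
Each $\De_j$ has type $A_{m_j-1}$, and its stabilizer in $\Ga$ acts trivially
on it. Hence \eqref{e:Lad} holds. Number the vertices of $\De_j$ consecutively
from $1$ to $m_j-1$. There is an integer $h_j$ prime to $m_j$ such that
$e_ib_i\equiv ih_j/m_j\pmod\bZ$ for $i\in\De_j$, and such that the image of
$a_0$ in $PGL_{m_j}(K_j)$ has a representative whose determinant has
$v_{K_j}$-valuation $-h_j$.
\end{lem}

\begin{proof}
Drop the index $j$ and put $e=[K:F]$. Let $\beta$ be an element of the root
lattice of $\De$ fixed by $\Gal(F^s/K)$. Then $\beta(a_0)\in K^\times$ and
$\pair{\beta,\nu}=0$. Since $b_i=0$ outside $J$, we obtain
\begin{equation}\label{e:integral}
e\sum_{i\in\De}b_i\pair{\beta,\al_i^\vee}
=e\pair{\beta,\nu-\nu_{a_0}}=v_K(\beta(a_0))\in\bZ.
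\end{equation}
Take for $\beta$ the highest short root of $\De$ (the highest root in the
simply laced case). Outside type $A$ it is the fundamental weight of a vertex
$i$, and then $e_i=e$. In type $A$ with nontrivial Galois action it is the sum
of the fundamental weights of the two ends, which are conjugate, and $e_i=2e$
for either end $i$. In both cases \eqref{e:integral} says that
$e_ib_i\in\bZ$, contrary to $i\in J$. This proves the first assertion, and
\eqref{e:Lad} follows because $L$ is quasi-split.

Now $e_i=e$ on $\De$. Taking $\beta=\al_i$ shows that the sequence
$0,eb_1,\dots,eb_{m-1},0$ has integral second differences. So $h=meb_1$ is an
integer and $eb_i\equiv ih/m$. None of the $eb_i$ is an integer, so $h$ is
prime to $m$. For the last assertion, apply \eqref{e:integral} to the character
$\beta(\operatorname{diag}(x_1,\dots,x_m))=x_1^m/(x_1\cdots x_m)$ and normalize
the representative by $x_1=1$.
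\end{proof}

\subsection{Root valuations in $L$}

\begin{lem}\label{l:field}
Let $E/K$ be separable of degree $m$, and let $q$ be the largest power of $p$
dividing $m$ $($with $q=1$ if $p=0)$. Let $z\in E^\times$ have conjugates
$z_1,\dots,z_m$, and suppose that $h=v_E(z)$ is prime to $m$. Then
$v(1-z_i/z_n)>0$ for exactly $m(q-1)$ ordered pairs $i\neq n$, and
\[
\sum_{i\ne n}v_K(1-z_i/z_n)=\sw(E/K).
\]
\end{lem}

\begin{proof}
First let $z=y$ be a uniformizer, with Eisenstein polynomial $g$. The
polynomial $\prod_i(x-y_i/y_n)=g(y_nx)/y_n^m$ reduces to $x^m-1$, in which $1$
is a root of multiplicity $q$. This gives the first claim. The second follows
from
\begin{equation}\label{e:Pi}
\Pi(y):=\prod_{i\ne n}(1-y_i/y_n)=\Nm_{E/K}\bigl(g'(y)/y^{m-1}\bigr).
\end{equation}
In general write $z=y^hu$ with $u$ a unit, fix $i\ne n$, and put $\xi=y_i/y_n$.
As $\cO_E=\cO_K[y]$,
\begin{equation}\label{e:unit}
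v(1-u_i/u_n)\geq v(y_i-y_n)>v(1-\xi).
\end{equation}
It remains to see that $v(1-\xi^h)=v(1-\xi)$. The residue $\bar\xi$ is an
$m$-th root of unity. If $\bar\xi\ne1$, then $\bar\xi^h\ne1$ and both sides
vanish. If $\bar\xi=1$, then $q>1$, so $h$ is nonzero in $k$ and
$(1-\xi^h)/(1-\xi)$ is a unit.
\end{proof}

\begin{lem}\label{l:L}
Let $T$ be a maximal torus of $L$ and $\ga\in T_d(F)$. Suppose that $\ga$ is
$L(F^s)$-conjugate to $a\in A(F^s)$ with $\nu_a=\nu$. Then the image of $\ga$
in $PGL_{m_j}(K_j)$ is represented by a generator of a separable field
extension $E_j/K_j$ of degree $m_j$, and $T$ is conjugate to $T_\bE$. Exactly
$r_0$ roots $\al\in R_L$ satisfy $v(1-\al(a))>0$, and
$\sum_{\al\in R_L}v(1-\al(a))=\sw(\bE)$.
\end{lem}

\begin{proof}
The $\vp_i$ with $i\notin J$ extend to characters of $L\cap G_{sc}$, with
common kernel $L_{sc}$. Their values at $\ga a_0^{-1}$ have valuation $-b_i=0$.
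So we can change $a_0$, without changing $\nu_{a_0}$, to arrange that
$\ga\in a_0L_{sc}(F)$. By Lemma \ref{l:roots}, the image of $\ga$ in
$PGL_{m_j}(K_j)$ is then represented by a matrix whose determinant has
valuation $-h_j$. Its eigenvalues lie in $F^s$. They all have the same
valuation, namely $-h_j/m_j$, because $\nu$ is central in $L$. Hence the matrix
generates a separable field extension $E_j$ of degree $m_j$, in which it has
valuation $-h_j$. In particular $\ga$ is regular in $L$ and $T$ is conjugate to
$T_\bE$.

The roots in the span of $\De_j$ take the ratios of the eigenvalues as their
values, and each of the $[K_j:F]$ conjugates of $\De_j$ gives the same
valuations. The remaining claims thus follow from Lemma \ref{l:field}.
\end{proof}

\subsection{Proof of Lemma \ref{l:trinomial}}\label{ss:trinomial}
Normal forms of this kind are classical (see \cite{Am} for degree $p$); we give
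a direct argument. The tame case is standard, so let $p\mid m$. Let $y$ be a
uniformizer of $E$, with minimal polynomial $g=x^m+\sum_{i<m}g_ix^i$. Every
term of $g'(y)$ other than $g_1$ has $v_E>m$. So $\fd(E/K)=v_E(g'(y))\geq m$,
with equality if and only if $v_K(g_1)=1$. In particular the trinomials give
separable extensions with $\sw=1$.

Suppose that $\sw(E/K)=1$. The element $\Pi(y)$ of \eqref{e:Pi} is then a
uniformizer of $K$. By \eqref{e:unit}, its class modulo $\mathfrak p^2$ does
not depend on $y$. If $g=x^m+\eps'x+\eps'$, then
$\Pi(y)\equiv(\eps')^m/(\eps')^{m-1}=\eps'$. So $E$ determines the class of
$\eps'$.

Finally, multiply $y$ by $g_1/g_0\in\cO_K^\times$ to arrange that $g_1=g_0$.
Let $\eps'\equiv g_0\pmod{\mathfrak p^2}$ and $P=x^m+\eps'x+\eps'$. We must
show that $P$ has a root in $E$. We have $v_E(P(y))=v_E(P(y)-g(y))\geq m+2$ and
$v_E(P'(y))=m$. Hence
\[
\frac{P(y+y^2x)}{y^{m+2}}=\frac{P(y)}{y^{m+2}}+\frac{P'(y)}{y^m}\,x
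+\sum_{n\geq2}\binom mn y^{n-2}x^n
\]
lies in $\cO_E[x]$. The derivative of its reduction is a nonzero constant,
because $2\binom m2=0$ in $k$. So the reduction has a simple root, and Hensel's
lemma applies. \qed

\section{Descent to the Levi subgroup $L$}\label{s:descent}

We first determine which tori occur in $S$. We then show that every point of
$S$ agrees to leading order with a point coming from $L$, and deduce
Proposition \ref{p:descent}.

\subsection{Proof of Theorem \ref{t:all}(a)}\label{ss:occur}

\begin{lem}\label{l:exists}
Let $L\subset L'\subset M$ be a standard Levi subgroup and $T$ an elliptic
maximal torus of $L'$. There is $t\in T_d(F)$ with $\nu_t=\nu$, where $\nu$ is
viewed as a rational cocharacter of the center of $L'$.
\end{lem}

\begin{proof}
Since $H^1(F,T\cap L'_{sc})=1$, some $t\in T(F)$ has the same image in
$L'/L'_{sc}$ as $a_0$. The element $\nu_t$ is $\Ga$-invariant, hence central in
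$L'$. Its image in $X_*(L'/L'_{sc})_\bQ$ is that of $\nu_{a_0}$. This is also
the image of $\nu$, since $b_i=0$ outside $J$. Thus $\nu_t=\nu$.
\end{proof}

The component of $t$ is Zariski dense in $T_d$, so it contains regular
elements. Hence $T$ is the centralizer of a regular point of $S$.

Conversely, let $T=G_\ga$ with $f(\ga)\in S$ regular, and let $T_s$ be the
maximal split subtorus of $T$. Then $\nu_\ga\in X_*(T_s)_\bQ$. Choose
$\mu\in X_*(T_s)_\bQ$ with the same centralizer $L'$ as $T_s$, and so close to
$\nu_\ga$ that every root positive on $\nu_\ga$ is positive on $\mu$. After
conjugating by $G(F)$ we may assume that $T_s\subset A$ and that $\mu$ is
dominant. Then $L'=L_{J'}$ is standard, $T$ is elliptic in $L'$, and $\nu_\ga$
is dominant and central in $L'$. So $\nu_\ga=\nu$ and $L'\subset M$. For
$i\notin J'$, the weight $\vp_i$ extends to a character of $L'\cap G_{sc}$
defined over $F_i$, whose value at $\ga a_0^{-1}$ has valuation $-b_i$. Thus
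$e_ib_i\in\bZ$, which shows that $J\subset J'$. \qed

\subsection{Leading terms}\label{ss:leading}
For $a,a'\in A(\Fb)$ write $a\approx a'$ if $v(\la(a/a')-1)>0$ for all
$\la\in X^*(A)$. This relation is compatible with the actions of $W$ and $\Ga$,
and it implies $r(c(a))=r(c(a'))$. Let $\bar A$ be the split $k$-torus with
character lattice $X^*(A_{sc})$. Choose an element $y$ of the center of
$M(\Fb)$ with $\det y=d$ and $\nu_y=\nu$; this is possible because the center
of $G$ maps onto $D$ and $v(\Fb^\times)=\bQ$. Reduction of $a/y$ defines a
$W_M$-equivariant bijection
\[
\{a\in A_d(\Fb)\mid\nu_a=\nu\}/{\approx}\ \longrightarrow\ \bar A(k),
\qquad a\mapsto\bar a.
\]

Let $Z$ be the maximal split torus in the center of $L\cap G_{sc}$. The sums of
the fundamental coweights over the $\Ga$-orbits in $I\setminus J$ form a basis
of $X_*(Z)_\bQ$. So $\dim Z=|(I\setminus J)/\Ga|$, and every root outside $R_L$
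is nontrivial on $Z$.

Fix any tuple $\bE$. Choose $t\in T_\bE(F)$ as in Lemma \ref{l:exists}, and
conjugate $T_\bE$ to $A$ by an element of $L(F^s)$. Let $a_1$ be the image of
$t$, so that $\nu_{a_1}=\nu$.

\begin{lem}\label{l:leading}
Every point of $S$ has the form $c(a)$ with $a\approx za_1$ for some
$z\in Z(\cO)$.
\end{lem}

\begin{proof}
Put $\kappa_i=\vp_i(ya_0^{-1})$, so that $v(\kappa_i)=-b_i$. If
$a\in A_d(\Fb)$ and $\nu_a=\nu$, then
\[
c_i(a)/\kappa_i=\sum_{\la\in W\vp_i}(\la-\vp_i)(y)\cdot\la(a/y).
\]
The factor $(\la-\vp_i)(y)$ equals $1$ for $\la\in W_M\vp_i$. For the other
$\la$ its valuation $\pair{\vp_i-\la,\nu}$ is positive. (If this number
vanishes, the $M$-dominant element of $W_M\la$ is dominant, hence equals
$\vp_i$.) So $c_i(a)/\kappa_i$ reduces to
\[
\bar c_i(\bar a):=\sum_{\la\in W_M\vp_i}\la(\bar a).
\]
The map
$\bar c=(\bar c_i)_{i\in I}:\bar A\to\bG_a^{I_\nu}\times\bG_m^{I\setminus I_\nu}$
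is the quotient by $W_M$, by the standard description of the adjoint quotient
(\cite[\S1.5]{K}; it holds over any field). It is finite, and its fibers are
the $W_M$-orbits.

Suppose that $c(a)\in S$. For $i\in J$ we have $v(c_i(a))>-b_i$, since $-b_i$
is not a valuation of an element of $F_i$. So $\bar c_i(\bar a)=0$. For
$i\notin J$ the element $\kappa_i$ is a unit, and $\bar\kappa_i\bar c_i(\bar a)$
is the residue of $c_i(a)$. This residue depends only on the $\Ga$-orbit of
$i$, because $\Ga$ acts trivially on $k$. These linear conditions define an
irreducible closed subvariety $\Sigma$ of the target of $\bar c$, of dimension
$\dim Z$.

Since $c(za_1)=f(zt)\in S$ for $z\in Z(\cO)$, the map $\bar c$ sends the closed
coset $Z(k)\bar a_1$ into $\Sigma$. By finiteness the image is closed of
dimension $\dim Z$, so it is all of $\Sigma$. Hence, whenever $c(a)\in S$ and
$\nu_a=\nu$, some $W_M$-conjugate of $\bar a$ lies in $Z(k)\bar a_1$.
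\end{proof}

\subsection{Proof of Proposition \ref{p:descent}}\label{ss:conclusion}
Let $z\in Z(\cO)$. By Lemma \ref{l:L} applied to $zt$, exactly $r_0$ roots
$\al\in R_L$ satisfy $v(1-\al(za_1))>0$. So Lemma \ref{l:leading} gives
$r\geq r_0$ on $S$. Moreover, $r(c(za_1))=r_0$ if and only if
\begin{equation}\label{e:inside}
v(1-\al(za_1))\leq0\quad\text{for all }\al\in R\setminus R_L.
\end{equation}
These roots are nontrivial on $Z$, so \eqref{e:inside} holds for some $z$. For
such $z$, Lemma \ref{l:L} gives $\de(f(zt))=\sw(\bE)<\infty$. Thus $zt$ is
regular, with centralizer $T_\bE$. As $\bE$ was arbitrary, this proves the
existence statement.

Now let $c\in S$ be regular with $r(c)=r_0$. Write $c=c(a)$ with
$a\approx a'=za_1$. Then \eqref{e:inside} holds, and $a\in A(F^s)$ by
regularity. For $\tau\in\Ga$ we have $\tau(a)=w(a)$ and $\tau(a')=w'(a')$ with
$w\in W$ and $w'\in W_L$. Hence $w'^{-1}w(a')\approx a'$. So $w'^{-1}w$ fixes
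$\nu$, that is, it lies in $W_M$, and it fixes $\bar a'$.

In a reductive group with simply connected derived group, centralizers of
semisimple elements are connected \cite[II.3.9]{SS}. So the stabilizer of
$\bar a'$ in $W_M$ is generated by the reflections in the roots $\al\in R_M$
with $\al(\bar a')=1$. By \eqref{e:inside} these roots lie in $R_L$. We conclude
that $w\in W_L$.

Thus $a$ defines a regular $F$-point of $A/W_L$. By \S\ref{ss:group} applied to
$L$, it is $L(F^s)$-conjugate to an element $\ga\in L(F)$, and $f(\ga)=c$.
Lemma \ref{l:L} and \eqref{e:inside} show that $G_\ga$ is conjugate to a torus
$T_{\bE'}$ with $\sw(\bE')=\de(c)$. \qed

\section{Computation of the codimensions}\label{s:codim}

\subsection{Change of variables}
We need a standard fact from motivic integration (compare \cite{GKM,CNS}).

\begin{lem}\label{l:jacobian}
Let $\cX$ and $\cY$ be as in \S$\ref{ss:topology}$, of the same relative
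dimension $l$. Let $\varphi:\cX\to\cY$ be a morphism with finite fibers on
$\cO$-points. Suppose that the minimum $e$ of the valuation of its Jacobian on
$\cX(\cO)$ is finite. Then $\varphi(\cX(\cO))$ has codimension $e$.
\end{lem}

\begin{proof}
Let $U$ be the open set where the minimum is attained, and let $n>2e$. The
image $U_n$ of $U$ is open and dense in $\cX_n$. It is enough to show that the
fiber of $U_n\to\cY_n$ over the class of $\varphi(x)$, $x\in U$, has dimension
$e$. By Hensel's lemma, each point of this fiber is congruent modulo
$\eps^{n-e}$ to one of the finitely many $x'\in U$ with
$\varphi(x')=\varphi(x)$. In local coordinates,
\[
\varphi(x'+\eps^{n-e}u)\equiv\varphi(x')+\eps^{n-e}D_{x'}\varphi(u)
\pmod{\eps^n}.
\]
So the fiber is a finite union of kernels of maps $D_{x'}\varphi$ on
$(\cO/\eps^e)^l$. By the theory of elementary divisors each kernel has length
$e$, hence dimension $e$.
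\end{proof}

\subsection{Proof of Theorem \ref{t:all}(b)}
Translation by a point of $C$ identifies $C$ with $\cX(\cO)$, where $\cX$ is
the identity component of the N\'eron model of $T_{sc}$. Let $\cY$ be the
affine space with $\cY(\cO)=\La$. Since $\cX$ is smooth and $k$ is
algebraically closed, a regular function on $\cX_F$ that is integral on
$\cX(\cO)$ extends to $\cX$. So $f$ defines a morphism $\cX\to\cY$. The regular
elements form a dense open subset of $C$. Hence $S_C$ is irreducible and has
the same codimension as $f(C)$.

We compute the Jacobian. Conjugate $T$ to $A$ over $F^s$ in such a way that
$\nu_t$, $t\in C$, goes to $\nu$. Let $a$ be the image of $t$, and put
$\eta=\bigwedge_{i\in I}\mathrm{d}\log\vp_i(aa_0^{-1})$. Steinberg's formula
\cite[\S8]{St} gives
\begin{equation}\label{e:steinberg}
\bigwedge_{i\in I}\mathrm{d}c_i=\prod_{i\in I}\vp_i(aa_0^{-1})\cdot
\prod_{\al>0}\bigl(1-\al(a)^{-1}\bigr)\cdot\eta.
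\end{equation}
This holds in every characteristic. Indeed, after a central translation it
becomes an identity in the integral group ring of the weight lattice, where the
coefficient of $\eta$ is anti-invariant with highest term $e^\rho$ and so
equals the Weyl denominator. As $\nu$ is dominant, the coefficient in
\eqref{e:steinberg} has valuation
\begin{equation}\label{e:v1}
\tfrac12\de(f(t))-\sum_{i\in I/\Ga}e_ib_i.
\end{equation}

Next we compare both forms with generators $\omega_\cX$ and $\omega_\cY$ of the
invariant top forms on $\cX$ and $\cY$. The form $\eta$ generates the invariant
top forms on the N\'eron model of $T_{sc}$ over a splitting field. So
$v(\eta/\omega_\cX)$ is, by definition, the base change conductor of $T_{sc}$.
By \cite{CY}, the base change conductor of a torus over a complete discretely
valued field with perfect residue field is half its Artin conductor. Thus
\begin{equation}\label{e:v2}
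v(\eta/\omega_\cX)=\tfrac12\Art(T_{sc}).
\end{equation}
The $i$-th factor of $\La$ is the fractional ideal of $F_i$ of exponent
$-\lfloor e_ib_i\rfloor$. The matrix of conjugates of an $\cO$-basis of this
ideal has determinant of valuation $\frac12\fd(F_i/F)-\lfloor e_ib_i\rfloor$.
Since $\sum_{i\in I/\Ga}\fd(F_i/F)=\Art(A_{sc})$, we get
\begin{equation}\label{e:v3}
v\Bigl(\bigwedge_{i\in I}\mathrm{d}c_i\Big/\omega_\cY\Bigr)
=\tfrac12\Art(A_{sc})-\sum_{i\in I/\Ga}\lfloor e_ib_i\rfloor.
\end{equation}

The valuation of the Jacobian at $t$ is the sum of \eqref{e:v1} and
\eqref{e:v2} minus \eqref{e:v3}. By Lemma \ref{l:roots},
\[
\sum_{i\in I/\Ga}\bigl(e_ib_i-\lfloor e_ib_i\rfloor\bigr)
=\sum_j\sum_{n=1}^{m_j-1}\frac n{m_j}=\tfrac12|J/\Ga|.
\]
(For split $G$, compare Kottwitz's formula for the defect \cite[\S1.9]{K}.)
Also $\Art(T_{sc})-\Art(A_{sc})=\Art(T)-\Art(A)$. So the Jacobian has valuation
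\[
\tfrac12\bigl(\de(f(t))+\Art(T)-\Art(A)-|J/\Ga|\bigr),
\]
and Lemma \ref{l:jacobian} applies. This completes the proofs of Theorems
\ref{t:all} and \ref{t:generic}. \qed

\section{Interpretation of $\de(C)$ in terms of lengths}\label{s:length}

In this section $p=0$, so that $F=k((\eps))$. The main result is Theorem
\ref{t:length}, which makes Theorem \ref{t:all}$(b)$ purely combinatorial.

\subsection{Components and the affine Weyl group}
Fix a topological generator $\sg$ of $\Ga$, and let $\theta$ be its action on
$X_*(A)$. Choose $N\geq1$ with $\phi^N=1$ for all $\phi\in W\theta$. Let
$E=k((y))$ with $y^N=\eps$, and write $\sg(y)=\ze y$. For $\phi\in W\theta$,
let $A^\phi$ be the $F$-torus split by $E$ for which $\sg$ acts on
$A^\phi(E)=X_*(A)\otimes E^\times$ by $\phi\otimes\sg$. Let
$\Nm_\phi:A(E)\to A^\phi(F)$ be its norm. By the vanishing statements of
\S\ref{ss:field}, $\phi\mapsto A^\phi$ is a bijection from $W$-conjugacy
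classes in $W\theta$ to conjugacy classes of maximal tori. The normalizer in
$G(F)$ of such a torus acts on it through the full centralizer of $\phi$ in
$W$.

Choose $a_0'\in A(E)$ with $\Nm_\theta(a_0')=a_0$, and put
$\la_0=N\nu_{a_0'}\in X_*(A)$. Let $\widetilde W_d$ be the set of affine maps
\[
\wt:x\mapsto\la+\phi(x),\qquad\la\in\la_0+Q^\vee,\quad\phi\in W\theta,
\]
of $V=X_*(A)_\bR$. It is a coset of the affine Weyl group
$W_a=Q^\vee\rtimes W$. To $\wt$ we attach
\[
C_{\wt}=\bigl\{\Nm_\phi(a')\bigm|a'\in a_0'A_{sc}(E),\ N\nu_{a'}=\la\bigr\}.
\]
By \eqref{e:kottwitz}, this is a component of $A^\phi$, and every component
arises in this way. Two values of $\la$ give the same component exactly when
they differ by an element of $(1-\phi)Q^\vee$, that is, when the two affine
maps are conjugate under $Q^\vee$. The construction is $W$-equivariant. It
therefore gives a bijection between $W_a$-conjugacy classes in $\widetilde W_d$
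and conjugacy classes of pairs $(T,C)$. The Newton point of $C_{\wt}$ is the
dominant conjugate of
\[
\nu_{\wt}=\frac1N\sum_{j=0}^{N-1}\phi^j\la.
\]

For an alcove $\fa\subset V$, let $\ell_\fa(\wt)$ be the number of affine root
hyperplanes $\{\al=n\}$, $\al\in R$, $n\in\bZ$, that separate $\fa$ from
$\wt(\fa)$. Then $\ell_{\min}(\wt)=\min_\fa\ell_\fa(\wt)$ is the minimal length
in the $W_a$-conjugacy class of $\wt$.

\begin{thm}\label{t:length}
Let $p=0$. The set of regular points of $S$ is the disjoint union of the
irreducible sets $S_{C_{\wt}}$, where $\wt$ runs over the $W_a$-conjugacy
classes in $\widetilde W_d$ with $\nu_{\wt}\in W\nu$. If $\phi$ is the linear
part of $\wt$, the centralizer on $S_{C_{\wt}}$ is $A^\phi$. We have
$\de(C_{\wt})=\ell_{\min}(\wt)-\pair{2\rho,\nu}$, and hence
\[
\codim S_{C_{\wt}}=\tfrac12\bigl(\ell_{\min}(\wt)-\pair{2\rho,\nu}
+\dim V^\theta-\dim V^\phi-|J/\Ga|\bigr).
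\]
\end{thm}

\subsection{Proof of Theorem \ref{t:length}}
Since $\Art(A^\phi)=\dim V-\dim V^\phi$, only the formula for $\de(C_{\wt})$
needs proof. Put $x_0=\frac1N\sum_{j=0}^{N-1}\wt^j(0)$, so that
$\wt(x_0)=x_0+\nu_{\wt}$. For $\al\in R$ and $n\geq0$ put
\[
\al_{(n)}=\sum_{j=0}^{N-1}\ze^{jn}\,\al\circ\phi^j,
\]
and let $n(\al)<N$ be the least $n\geq0$ with $\al_{(n)}\ne0$. The vanishing of
$\al_{(n)}$ does not depend on the choice of a primitive $N$-th root of unity
in characteristic zero. So if $V_n\subset V_\bC$ is the eigenspace of $\phi$
for the eigenvalue $\exp(2\pi\sqrt{-1}\,n/N)$, then $n(\al)$ is also the least
$|n|$ such that $\al$ is nonzero on $V_n$. Note that $n(\al)>0$ implies
$\pair{\al,\nu_{\wt}}=0$. Let
\[
R'=\{\al\in R\mid n(\al)>0,\ \pair{\al,x_0}\in\bZ\}.
\]
The theorem follows from the next two lemmas.

\begin{lem}\label{l:delta}
We have $\de(C_{\wt})=\frac1N\sum_{\al\in R'}n(\al)$.
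\end{lem}

\begin{proof}
The elements of $C_{\wt}$ are $a=\Nm_\phi(\la(y)^{-1}u)$, where $u$ runs over a
coset of $Q^\vee\otimes\cO_E^\times$ in $X_*(A)\otimes\cO_E^\times$. Since
$\cO_E^\times$ is divisible, the image of $u$ in the adjoint torus is an
arbitrary element $u_0\exp(\sum_{n\geq1}\xi_ny^n)$ with
$u_0\in X_*(A_{ad})\otimes k^\times$ and $\xi_n\in Q^\vee\otimes k$. Then
\[
\al(a)=\prod_{j=0}^{N-1}(\ze^jy)^{-\pair{\al,\phi^j\la}}\cdot\al_{(0)}(u_0)
\cdot\exp\Bigl(\sum_{n\geq1}\al_{(n)}(\xi_n)\,y^n\Bigr).
\]
If $n(\al)=0$, then $\al_{(0)}$ is a nontrivial character, so
$v(1-\al(a))\leq0$ for generic $u_0$.

Let $n(\al)>0$. Then the second factor is $1$ and
$\sum_j\pair{\al,\phi^j\la}=0$. Since $Nx_0=\sum_j(N-1-j)\phi^j\la$, the first
factor equals $\ze^{N\pair{\al,x_0}}$. So $v(1-\al(a))=0$ if $\al\notin R'$. If
$\al\in R'$, then $v(1-\al(a))\geq n(\al)/N$, with equality for generic
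$\xi_{n(\al)}$. The finitely many genericity conditions can be met
simultaneously.
\end{proof}

\begin{lem}\label{l:sturm}
We have
$\ell_{\min}(\wt)=\pair{2\rho,\nu}+\frac1N\sum_{\al\in R'}n(\al)$.
\end{lem}

\begin{proof}
Consider continuous paths $g:\bR\to V$ with $g(t+1)=\wt(g(t))$. They are the
paths
\[
g(t)=x_0+t\nu_{\wt}+h(t),\qquad h(t+1)=\phi(h(t)).
\]
Such an $h$ has period $N$, and its $n$-th Fourier coefficient lies in $V_n$.
Call $(t,H)$ a \emph{crossing} if $t\in\bR/N\bZ$ is represented in $[0,N)$ and
$H$ is an affine root hyperplane containing $g(t)$. Put
\[
B=\sum_{\al>0}N|\pair{\al,\nu_{\wt}}|+\sum_{\al\in R',\ \al>0}2n(\al).
\]
We must show that $N\ell_{\min}(\wt)=B$.

Given an alcove $\fa$, choose $g$ with $g(0)\in\fa$ and affine between
consecutive integers. It has exactly $N\ell_\fa(\wt)$ crossings. For each
positive root $\al$, the function $\pair{\al,g}$ changes by the integer
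$N\pair{\al,\nu_{\wt}}$ on $[0,N]$. This accounts for at least
$N|\pair{\al,\nu_{\wt}}|$ crossings.

Now let $\al\in R'$, so that $\pair{\al,\nu_{\wt}}=0$. Each zero of
$\pair{\al,h}$ in $[0,N)$ gives a crossing, and $\pair{\al,h}$ is orthogonal to
all trigonometric polynomials of period $N$ and degree less than $n(\al)$. By
the Sturm--Hurwitz theorem it changes sign at least $2n(\al)$ times in a
period. To recall the reason, suppose that it changes sign exactly at
$t_1,\dots,t_{2m}$. Its product with $\prod_j\sin(\pi(t-t_j)/N)$ then has
constant sign and nonzero integral. The latter function is a trigonometric
polynomial of degree $m$, so $m\geq n(\al)$. Summing over $\al$ gives
$N\ell_\fa(\wt)\geq B$.

For the opposite inequality, choose $\xi_n\in V_n$, $0\leq n<N$, with $\xi_0$
real and $\pair{\al,\xi_{n(\al)}}\ne0$ for all $\al$. For small $\kappa>0$ take
\[
h(t)=\sum_{n=0}^{N-1}\kappa^{n+1}
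\operatorname{Re}\bigl(\exp(2\pi\sqrt{-1}\,nt/N)\,\xi_n\bigr).
\]
If $\pair{\al,\nu_{\wt}}\ne0$, then $\pair{\al,g}$ is strictly monotone and
gives exactly $N|\pair{\al,\nu_{\wt}}|$ crossings. If $\pair{\al,\nu_{\wt}}=0$
and $\pair{\al,x_0}\notin\bZ$, it gives none. In the remaining case the
crossings are the zeros of $\pair{\al,h}$. After division by
$\kappa^{n(\al)+1}$, this function is $C^1$-close to a nonzero sinusoid of
degree $n(\al)$, or to a nonzero constant if $n(\al)=0$. So it has exactly
$2n(\al)$ zeros in a period.

Thus $g$ has $B$ crossings. Since $g(t+1)=\wt(g(t))$, it meets hyperplanes
$B/N$ times on each interval $[t_0,t_0+1)$. Choose $t_0$ with $g(t_0)$ in an
alcove $\fa$. On this interval $g$ meets every hyperplane separating $\fa$ from
$\wt(\fa)$, so $\ell_\fa(\wt)\leq B/N$.
\end{proof}

\begin{rem}\label{r:BS}
When $p=0$ the set $X$ is $\{\de=0\}$. So $S_{C_{\wt}}$ meets $X$ exactly when
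$\ell_{\min}(\wt)=\pair{2\rho,\nu}$, that is, when the class of $\wt$ is
straight in the sense of \cite{HN2}. Let $G$ be split, and let $\wt$ be the
element of length zero in $X_*(A)\rtimes W_M$ with $\nu_{\wt}=\nu$. Its linear
part is by definition the element $w(\nu)$ of \cite{BS}. We have
$R'\subset R_M$, so Lemma \ref{l:sturm} applied to $M$ gives $R'=\emptyset$.
Hence $\de(C_{\wt})=0$, and the generic centralizer is $A^{w(\nu)}$. Together
with Remark \ref{r:total}, this recovers the main theorem of \cite{BS}.
\end{rem}

\begin{thebibliography}{GHKR}

\bibitem[Am]{Am} S.~Amano, \emph{Eisenstein equations of degree $p$ in a
$\mathfrak p$-adic field}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{18} (1971).

\bibitem[BoS]{BoS} A.~Borel and T.~A.~Springer, \emph{Rationality properties of
linear algebraic groups II}, T\^ohoku Math. J. \textbf{20} (1968).

\bibitem[BS]{BS} M.~Boyarchenko and M.~Sabitova, \emph{Centralizers of generic
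elements of Newton strata in the adjoint quotients of reductive groups},
arXiv:math/0605693.

\bibitem[CY]{CY} C.-L.~Chai and J.-K.~Yu, \emph{Congruences of N\'eron models
for tori and the Artin conductor}, with an appendix by E.~de Shalit, Ann. of
Math. \textbf{154} (2001).

\bibitem[CNS]{CNS} A.~Chambert-Loir, J.~Nicaise and J.~Sebag, \emph{Motivic
integration}, Progress in Math. \textbf{325}, Birkh\"auser, 2018.

\bibitem[CKV]{CKV} M.~Chen, M.~Kisin and E.~Viehmann, \emph{Connected
components of affine Deligne--Lusztig varieties in mixed characteristic},
Compos. Math. \textbf{151} (2015).

\bibitem[Chi]{Chi} J.~Chi, \emph{Witt vector affine Springer fibers},
arXiv:2404.09945.

\bibitem[Du]{Du} C.~Duan, \emph{Good position braid representatives and
transversal slices of unipotent orbits}, arXiv:2310.12750.

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson,
\emph{Codimensions of root valuation strata}, arXiv:math/0601197.

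\bibitem[GHKR]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman,
\emph{Dimensions of some affine Deligne--Lusztig varieties}, Ann. Sci. \'Ecole
Norm. Sup. \textbf{39} (2006).

\bibitem[HN1]{HN1} X.~He and S.~Nie, \emph{Minimal length elements of finite
Coxeter groups}, Duke Math. J. \textbf{161} (2012).

\bibitem[HN2]{HN2} X.~He and S.~Nie, \emph{Minimal length elements of extended
affine Weyl groups}, Compos. Math. \textbf{150} (2014); arXiv:1112.0824.

\bibitem[KP]{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new
approach}, Cambridge Univ. Press, 2023.

\bibitem[K1]{K} R.~Kottwitz, \emph{Dimensions of Newton strata in the adjoint
quotient of reductive groups}, arXiv:math/0601196.

\bibitem[K2]{K2} R.~Kottwitz, \emph{Isocrystals with additional structure II},
Compositio Math. \textbf{109} (1997).

\bibitem[Se1]{Se1} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

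\bibitem[Se2]{Se2} J.-P.~Serre, \emph{Une ``formule de masse'' pour les
extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R.
Acad. Sci. Paris \textbf{286} (1978).

\bibitem[SS]{SS} T.~A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in:
Seminar on algebraic groups and related finite groups, Lecture Notes in Math.
\textbf{131}, Springer, 1970.

\bibitem[St]{St} R.~Steinberg, \emph{Regular elements of semisimple algebraic
groups}, Publ. Math. IH\'ES \textbf{25} (1965).

\bibitem[Y]{Y} Z.~Yun, \emph{Minimal reduction type and the Kazhdan--Lusztig
map}, arXiv:2010.13642.

\end{thebibliography}

\end{document}
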